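# A Rigorous $1/r$ Bound on the Vortex Interaction at the Superconductor-Insulator Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $1/r$ interaction between vortices at a superconductor-insulator quantum critical point has so far been inferred from a scaling hypothesis. For the (2+1)-dimensional XY model of a Josephson-junction array, it is proved without that hypothesis that the critical interaction decays no faster than $1/r$. Its amplitude, averaged logarithmically over scales, exceeds an explicit positive constant. It follows that the critical conductivity cannot vanish. The matching upper bound is derived from a single hyperscaling inequality. With unscreened Coulomb forces, the method bounds the vortex energy from below by a ratio of order-parameter correlation functions.

---

Transport data taken on the two sides of a two-dimensional quantum phase transition often look alike once current and voltage are exchanged [1]. The usual explanation is a duality between charges and vortices [2]. If the two are interchangeable, they should exert similar forces. Yet charges repel as $1/r$, whereas vortices in a superconducting film interact logarithmically. Schakel [3] resolved this mismatch by scaling: at a critical point with dynamic exponent $z=1$, the stiffness is proportional to the wave number, and the logarithm turns into $1/r$.

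That argument, like the related derivation of the gauge-field exponent $\eta_{\bf A}=1$ [4], presupposes a scale-invariant fixed point. It also does not show that the amplitude of the potential differs from zero. Simulations support the law in the clean system [5], and a fixed point with disorder, Coulomb forces and $z=1$ has been found in a $1/N$ expansion [6]. Exact response functions are known at the self-dual points of models that contain long-range forces from the start [7]. The conformal bootstrap bounds the current correlation from below, provided conformal invariance is granted [8]. Rigorous methods control the vortices deep in the superconducting phase [9], but we know of no proof of the law at the critical point.

In this Letter we prove the lower half of the law from a microscopic action, with no scaling assumption. In Ref. [3], disorder and Coulomb forces serve to fix $z=1$, while the effective Lagrangian and its dual are those of a clean, Lorentz-invariant system. We treat the standard lattice version of that system [10]. The upper half of the law is obtained only conditionally, as is the extension to Coulomb forces. The critical point of a disordered film is not covered.

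The array is described by phases $\theta_x$ on a cube $\Lambda\subset\mathbb Z^3$ with free boundaries, where $x_3$ is imaginary time:

$$
Z(A)=\int\prod_x d\theta_x\,\exp\sum_{x,\mu}\beta_{x,\mu}\cos(\theta_{x+e_\mu}-\theta_x-A_{x,\mu}).\tag{1}
$$

The lattice spacing and $\hbar$ are set to unity. The curl of the plastic field $A$ is $2\pi$ times the density of test vortices. Expanding each link factor in a Fourier series gives $Z(A)/Z(0)=\mathbb E\,e^{-i(A,J)}$. Here $J$ is a conserved integer current with positive weight $\prod I_{J_{x,\mu}}(\beta_{x,\mu})$, the $I_J$ being modified Bessel functions.

To second order, a real field $A$ costs an action $Q(A)/2$, where $Q(A)=\mathbb E|(A,J)|^2$. With $A^k_{x,\mu}=\delta_{\mu2}e^{ikx_1}$ and $\hat k=2\sin(k/2)$, the stiffness and the static vortex interaction at wave number $k$ along a lattice axis are

$$
\rho_{\rm s}(k)=\liminf_{\Lambda\uparrow\mathbb Z^3}\frac{Q(A^k)}{|\Lambda|},\qquad V(k)=\frac{4\pi^2\rho_{\rm s}(k)}{\hat k^2}.\tag{2}
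$$

As in Ref. [3], $V$ is a linear-response quantity, but here the screening by all vortex fluctuations is included exactly. Put $\sigma(k)=\rho_{\rm s}(k)/k$. A constant $\sigma$ corresponds to $V(r)=2\pi\sigma/r$, and a decay $r^{-a}$ with $0<a<2$ to $\sigma\propto k^{a-1}$.

Let $\phi_x=e^{i\theta_x}$, $G(x)=\langle\phi_0\bar\phi_x\rangle$ and $g(r)=G(re_1)$. Let $\beta_c$ be the uniform coupling at which the exponential decay of $G$, and with it the insulating phase, ends.

Our main result is the following. *At the critical point, and for any couplings $\beta_{x,\mu}\ge\beta_c$, however disordered,*

$$
\sigma(k)\ge e^{-10\sqrt{\ln(1/k)}}\quad\text{for all sufficiently small }k>0,\tag{3a}
$$

$$
\liminf_{n\to\infty}\Big[\prod_{j=0}^{n-1}\min\{\sigma(3^{-j}),1\}\Big]^{1/n}\ge10^{-13}.\tag{3b}
$$

The first bound excludes every power $a>1$. The second excludes even a logarithmic suppression of the $1/r$ law. It shows that $\sigma\ge\epsilon$ on all but an asymptotic fraction $13\ln10/\ln(1/\epsilon)$ of the scales.

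We use five known properties of the model.

(i) For integer combinations $a,b$ of the phases, $\langle\cos a\rangle\ge0$ and $\langle\cos a\cos b\rangle\ge\langle\cos a\rangle\langle\cos b\rangle$ [11]. Hence the infinite-volume state exists. For uniform $\beta$ it has the lattice symmetries, and $G$ is increasing and left-continuous in $\beta$. Moreover, $\langle\cos(a-\alpha)\rangle_A\le\langle\cos a\rangle_0$ for every real $\alpha$ [12]. Differentiating $\ln[Z(0)/Z(A)]$ then shows that $Q(A)$ increases with every coupling, including a field term $h\sum_x\cos\theta_x$.

(ii) The Gaussian inequality holds [13]:
$$
\langle\phi_u\phi_v\bar\phi_x\bar\phi_y\rangle\le G(u-x)G(v-y)+G(u-y)G(v-x).
$$

(iii) The function $g$ is nonincreasing, and $g(\|x\|_1)\le G(x)\le g(\|x\|_\infty)$ [14].

(iv) If $\sum_{\|x\|_\infty=r}\langle\phi_0\bar\phi_x\rangle<1$ in a free cube of radius $r$, then $G$ decays exponentially [15]. This condition is open in $\beta$, so it fails at $\beta_c$ for every $r$. The sum has at most $26r^2$ terms, and (i) and (iii) give

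$$
g(r)\ge\frac1{26r^2}\qquad(\beta=\beta_c,\ r\ge1).\tag{4}
$$

(v) The uniform state is reflection positive [16]. That is, $\langle F\,\Theta F\rangle\ge0$ when $F$ depends on the phases in a closed half-space and $\Theta$ is reflection combined with complex conjugation. The mirror can be a coordinate plane through sites or link midpoints, or a diagonal plane through sites.

We first show that $G$ must drop sharply across any scale on which vortex loops are cheap. Take a uniform $\beta<\beta_c$ and an integer $L\ge1$. Let $\chi(t)$ equal 1 for $|t|\le L$, vanish for $|t|\ge2L$, and be linear in between. Put

$$
f(x)=\pi\chi(x_1)\chi(x_2)\chi(x_3),\qquad y=(3L,3L,0).
$$

The gradient of $f$ is a sum of six congruent fields $A^1,\dots,A^6$, one for each face of a cubic shell around the origin. The face $(\mu,\pm)$ consists of $\mu$-links with $L\le\pm x_\mu\le2L$. Each $A^i$ describes a smeared vortex loop.

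Inserting $\phi_0\bar\phi_y$ sends one unit of current through the shell, and the weights remain positive. Current conservation gives the Ward identity $(\nabla f,J)=\pm\pi$ for every configuration. Since $|\sin|$ is subadditive, the Schwarz inequality yields

$$
1\le6\sum_{i=1}^6\sin^2[(A^i,J)/2].
$$

In terms of the phases, $e^{-i(A,J)}$ is represented by the local function

$$
X_A=\exp\Big\{\beta\sum\big[\cos(\nabla\theta-A)-\cos\nabla\theta\big]\Big\},
$$

and $X_AX_B=X_{A+B}$ if $A$ and $B$ occupy different links. Thus $\sin^2[(A,J)/2]$ is represented by $D_A=(2-X_A-X_{-A})/4$. All these functions are local, so the resulting relations survive the infinite-volume limit. For at least one face $A$,

$$
\langle\phi_0\bar\phi_yD_A\rangle\ge G(y)/36.\tag{5}
$$

The face may lie between the two sources, so one reflection cannot in general separate it from both. Two reflections can. For the face $(\mu,\pm)$ take the mirrors $x_\mu=\pm L$ and $x_\nu=2L$, where $\nu=2$ if $\mu=1$ and $\nu=1$ otherwise. The origin, the point $y$ and the face then lie in three different closed quadrants. Applying the Schwarz inequality of (v) to one mirror and then to the other gives

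$$
|\langle\phi_0\bar\phi_yD_A\rangle|\le\|\phi_0\|\,\|\phi_y\|\,\|D_A\|,\qquad
\|F\|^4\equiv\langle F\;\Theta F\;\Theta'F\;\Theta\Theta'F\rangle.\tag{6}
$$

A point at distances $d,d'$ from the mirrors has its four images on a rectangle with alternating charges. By (ii), $\|\phi\|^4\le g(2d)^2+g(2d')^2$. Both sources have $d,d'\ge L$, so $\|\phi\|^4\le2g(2L)^2$ for each.

No link of the face lies in a mirror, so the four images of $A$ occupy different links. Therefore $\|D_A\|^4$ is the average of a product of four squared sines over currents *without* sources. Bounding three of them by unity gives

$$
\|D_A\|^4\le\mathbb E\sin^2[(A,J)/2]\le Q(A)/4.\tag{7}
$$

Finally, $G(y)\ge g(6L)$ by (iii). Equations (5)–(7) combine into

$$
g(6L)\le36\,Q(A)^{1/4}\,g(2L).\tag{8}
$$

We next bound the loop action $Q(A)$ by the static stiffness. By symmetry, $A$ may be taken along the third axis. Put $j_x=\beta\sin(\theta_{x+e_3}-\theta_x)$ and $C(x)=\langle j_0j_x\rangle$. Writing a product of sines as a difference of cosines, one finds from (i) and (ii) that $|C(x)|$ is bounded by $\beta^2$ times a product of two factors $G$ joining the two links. So $C$ decays exponentially, uniformly in $\Lambda$. Differentiating Eq. (1) twice gives

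$$
Q(A)=\int\frac{d^3k}{(2\pi)^3}|\hat A({\bf k})|^2\,\Pi({\bf k}),\qquad
\Pi({\bf k})=\beta\langle\cos\nabla\theta\rangle-\hat C({\bf k}).
$$

Both $\Pi$ and $\hat C$ are nonnegative, so both are at most $\beta$. By cubic symmetry, $\rho_{\rm s}(k)=\Pi(k,0,0)$.

Choose a family of parallel mirrors and Fourier transform $C$ along them. This leaves a real even sequence $c(n)$, where $n$ counts layers. We use three families, following the treatment of the spin correlation in Ref. [17].

Under mirrors normal to the third axis, $j$ is odd. Site and midpoint reflections give $c(n)\le0$ for odd and even $n\ne0$, respectively. Hence

$$
\Pi(k_1,k_2,k_3)\le\Pi(k_1,k_2,0).\tag{9}
$$

Under mirrors containing the third axis, $j$ is even, and the matrix $c(n+n')$ with $n,n'\ge0$ is positive semidefinite. It follows that $c(n)=\int\lambda^{|n|}d\mu(\lambda)$, with a positive measure on $(-1,1)$ of total mass $c(0)\le\beta$. As a function of the wave number $p$ conjugate to $n$,

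$$
\hat C=\int P_\lambda(p)\,d\mu(\lambda),\qquad P_\lambda(p)=\frac{1-\lambda^2}{1-2\lambda\cos p+\lambda^2}.
$$

For the mirrors $x_1=\text{const}$, midpoint reflections restrict $\mu$ to $\lambda\ge0$. With $M^2=(1-\lambda)^2/\lambda$ and $dw=P_\lambda(0)\,d\mu$,

$$
\rho_{\rm s}(k)=\rho_{\rm s}(0)+\int\frac{\hat k^2}{\hat k^2+M^2}\,dw.\tag{10}
$$

Thus on $(0,\pi]$, $\rho_{\rm s}(k)$ is nondecreasing and $\rho_{\rm s}(k)/\hat k^2$ is nonincreasing. Since $p^2\le1.1\,\hat p^2$ for $p\le1$, we get

$$
\rho_{\rm s}(k)\le(1+1.1L^2k^2)\,\rho_{\rm s}(1/L).
$$

For the mirrors $x_1-x_2=\text{const}$, write $(k_1,k_2)=(s+p,s-p)$ and hold $s$ fixed. By symmetry we may assume $k_1,k_2\ge0$, so that $|p|\le s=\kappa/2$ with $\kappa=|k_1|+|k_2|$. Let $\kappa\le\pi$. For $\lambda\ge0$ we have $P_\lambda(s)\le P_\lambda(p)$. For $\lambda<0$,

$$
P_\lambda(s)-P_\lambda(p)\le P_\lambda(s)-P_\lambda(0)\le\frac{2|\lambda|(1-\cos s)}{(1+|\lambda|)^2}\le\frac{s^2}4.
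$$

The value $p=s$ corresponds to the wave vector $(\kappa,0)$, so $\Pi(k_1,k_2,0)\le\rho_{\rm s}(\kappa)+\beta\kappa^2/16$. For $\kappa>\pi$ we use $\Pi\le\beta$ instead. Together with Eq. (9), this gives for all ${\bf k}$

$$
\Pi({\bf k})\le(1+1.1L^2\kappa^2)\,\rho_{\rm s}(1/L)+\beta\kappa^2/9.\tag{11}
$$

Up to a sign, the face field is $(\pi/L)\chi(x_1)\chi(x_2)$ on $L$ consecutive layers. We have $\sum\chi^2\le3L$, $\sum(\nabla\chi)^2=2/L$ and $\kappa^2\le5(\hat k_1^2+\hat k_2^2)$. By Parseval's identity, the integrals of $|\hat A|^2$ and $\kappa^2|\hat A|^2$ are at most $9\pi^2L$ and $60\pi^2/L$. Inserting these in Eqs. (11) and (8), we reach the central inequality

$$
\left[\frac{g(6L)}{36\,g(2L)}\right]^4\le750\,\sigma(1/L)+\frac{66\,\beta}{L}.\tag{12}
$$

It holds for every $L\ge1$ and every $\beta<\beta_c$. The McBryan-Spencer bound [18] also ties the decay of $G$ to a stiffness, but to the bare one. Equation (12) contains the fully renormalized stiffness, which is what makes it useful at a critical point.

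Now let $\beta\uparrow\beta_c$. By (i), $g$ tends to its critical value, and $\rho_{\rm s}(k)$ increases to a limit that is nondecreasing in $k$. Again by (i), this limit is a lower bound on the stiffness of every array with $\beta_{x,\mu}\ge\beta_c$. It therefore suffices to prove Eqs. (3) for the limit, which obeys Eq. (12).

Consider the scales $L_j=3^jL$ with $0\le j<n$. The ratios in Eq. (12) telescope. By Eq. (4) and $g\le1$,

$$
\prod_{j=0}^{n-1}\frac{g(6L_j)}{g(2L_j)}=\frac{g(2\cdot3^nL)}{g(2L)}\ge\frac1{104\cdot9^nL^2}.\tag{13}
$$

At least one ratio is thus no smaller than $(104L^2)^{-1/n}/9$. Monotonicity of $\rho_{\rm s}$ gives $\sigma(1/L_j)\le3^n\sigma(1/L)$, whence

$$
750\cdot3^n\sigma(1/L)+66\beta_c/L\ge324^{-4}(104L^2)^{-4/n}.
$$

Choose $n=\lceil\sqrt{\ln L}\,\rceil$. The term in $1/L$ is then negligible, and

$$
\ln\sigma(1/L)\ge-(8+\ln3)\sqrt{\ln L}-O(1).
$$

Taking $L=\lceil1/k\rceil$ and using monotonicity once more proves Eq. (3a).

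For Eq. (3b), set $L=1$ in Eq. (13). Each ratio is at most unity, so Eq. (12) remains true with $\min\{\sigma,1\}$ in place of $\sigma$. By Eq. (3a), the term $66\beta_c3^{-j}$ is negligible compared with $\min\{\sigma(3^{-j}),1\}$ as $j\to\infty$. Multiplying the $n$ inequalities and taking the $n$th root gives the asymptotic lower bound $(750\cdot324^4)^{-1}>10^{-13}$. This completes the proof.

To bound the interaction from above, add the term $h\sum_x\cos\theta_x$ to the exponent of Eq. (1) at $\beta=\beta_c$. Let $m=\langle\cos\theta_0\rangle$, and let $\xi$ be the largest exponential decay length of connected correlations. Suppose that for all large $\ell$ there is a field $h(\ell)>0$, nonincreasing in $\ell$, such that

$$
\xi\le\ell,\qquad hm\le K\ell^{-3}.\tag{14}
$$

This is the hyperscaling statement that the field energy per correlation volume stays bounded. It involves neither currents nor vortices. Relations of a similar kind have recently been proved for the three-dimensional Ising model [19], but we know of no proof for the XY model. *If Eq. (14) holds, then in zero field*

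$$
\limsup_{k\to0}\sigma(k)\le9K.\tag{15}
$$

The proof starts from a version of Josephson's relation [20]. In the presence of $h$, a pure gauge $A=\nabla f$ is equivalent to rotating the field locally by $f$. Hence

$$
Q(\nabla f)=hm\sum f^2-h^2\Big\langle\Big(\sum f\sin\theta\Big)^2\Big\rangle .
$$

With $G_\perp(x)=\langle\sin\theta_0\sin\theta_x\rangle$, this reads

$$
\hat k^2\,\Pi(0,0,k)=hm-h^2\hat G_\perp(0,0,k).
$$

In particular $\hat G_\perp(0)=m/h$. Reflection positivity persists in the field, and the spectral measures now have $\lambda\le e^{-1/\xi}$, so $M\ge1/\xi$. The representation that led to Eq. (10), applied to $G_\perp$, gives $\hat G_\perp(0)-\hat G_\perp(0,0,k)\le\hat k^2\xi^2\hat G_\perp(0)$. Since $\Pi$ is continuous at ${\bf k}=0$, we find $\rho_{\rm s}(0;h)\le hm\xi^2$. Comparing the integrands of Eq. (10) at two wave numbers then gives

$$
\rho_{\rm s}(k;h)\le hm\xi^2+\frac{\hat k^2}{\hat p^2}(1+\hat p^2\xi^2)\,\rho_{\rm s}(p;h).
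$$

Put $W(\ell)=\ell\,\rho_{\rm s}(1/\ell;h(\ell))$, and choose $p=1/\ell$, $k=1/(4\ell)$ and $h=h(\ell)$. By (i), lowering the field to $h(4\ell)$ can only lower the left side. Therefore

$$
W(4\ell)\le4K+0.55\,W(\ell).
$$

Since $W(\ell)\le\beta_c\ell$ is bounded on bounded intervals, iteration gives $\limsup W\le4K/0.45<9K$. Property (i) also gives $\sigma(1/\ell)\le W(\ell)$, and Eq. (15) follows.

Part of the argument extends to unscreened Coulomb forces. Replace the time-like links of Eq. (1) by terms proportional to $|x-x'|^{-3}\cos(\dot\theta_x-\dot\theta_{x'})$, for all pairs of sites in a time slice, where $\dot\theta_x=\theta_{x+e_3}-\theta_x$. The capacitance is then proportional to $k$, so charges interact as $1/r$. The current weights stay positive, the inequalities in (i) still hold, and the state is reflection positive in the planes $x_1=\text{const}$ and $x_2=\text{const}$ [16].

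Cut the system into slabs of $T$ time slices by deleting the terms that join them. This can only lower $Q$. Within a slab, take the static function $f=\pi\chi(x_1)\chi(x_2)$, whose gradient has four faces. Each face is a static pair of smeared, opposite half-vortices a distance $3L$ apart.

Equations (5)–(7) now hold with 16 in place of 36. Let $R$ be the smallest of the four ratios $G(y)/(\|\phi_0\|\,\|\phi_y\|)$ in the slab. Then $R\le16(Q/4)^{1/4}$. The energy $E(L)$ of the pair in the uncut system, which is $Q/2$ per unit time, thus obeys

$$
E(L)\ge\frac{R^4}{2^{15}\,T}\tag{16}
$$

at every coupling and for all $L$ and $T$. If $R$ stays away from zero at $T=L$, as finite-size scaling with $z=1$ predicts, then $E(L)$ is at least of order $1/L$, with a nonzero amplitude. We have not proved this property of $R$, because (ii) and (iv) are available only for pair couplings. Disorder would in addition destroy the mirror symmetries.

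These results have a direct meaning in the dual formulation. The conserved current in Eq. (1) is the curl of an integer gauge field on the dual lattice, and $V(k)/4\pi^2$ is the static propagator of that field. If the propagator is written as $k^{-2+\eta_{\bf a}}$, Eq. (3a) proves $\eta_{\bf a}\le1$. With Eq. (14) one obtains $\eta_{\bf a}=1$, the value seen in simulations [5].

By cubic symmetry, $\sigma(k)$ is also the zero-temperature conductivity at imaginary frequency $k$, in units of $q^2/\hbar$ with $q$ the pair charge. Equation (3b) therefore proves for this model that the critical conductivity cannot tend to zero, as was predicted in Ref. [21]. Our constant is far below the numerical value $\sigma\approx0.057$ [22], and we have not tried to optimize it. Its significance is that it does not depend on the scale. Vortex fluctuations cannot screen the interaction to a higher power than $1/r$ unless they also make the pair correlation decay exponentially.

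---

[1] H. S. J. van der Zant, W. J. Elion, L. J. Geerligs, and J. E. Mooij, Phys. Rev. B **54**, 10081 (1996); D. Shahar *et al.*, Science **274**, 589 (1996).

[2] M. P. A. Fisher, Phys. Rev. Lett. **65**, 923 (1990).

[3] A. M. J. Schakel, arXiv:cond-mat/0002025.

[4] I. F. Herbut and Z. Tešanović, Phys. Rev. Lett. **76**, 4588 (1996).

[5] P. Olsson and S. Teitel, Phys. Rev. Lett. **80**, 1964 (1998); J. Hove and A. Sudbø, arXiv:cond-mat/0002197; K. Kajantie *et al.*, arXiv:hep-lat/0402021.

[6] C.-J. Lee and M. Mulligan, arXiv:2308.05155.

[7] E. Fradkin and S. Kivelson, Nucl. Phys. B **474**, 543 (1996); W.-H. Hsiao and D. T. Son, Phys. Rev. B **96**, 075127 (2017).

[8] D. Poland and D. Simmons-Duffin, JHEP 05 (2011) 017; M. Reehorst, E. Trevisani, and A. Vichi, arXiv:1911.05747. These bounds also combine a Ward identity with positivity in crossed channels, the continuum counterpart of Eqs. (5) and (6).

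[9] J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 411 (1982).

[10] M.-C. Cha, M. P. A. Fisher, S. M. Girvin, M. Wallin, and A. P. Young, Phys. Rev. B **44**, 6883 (1991).

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[12] A. Messager, S. Miracle-Solé, and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[13] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); J. Bricmont, J. Stat. Phys. **17**, 289 (1977). With $c=\cos\theta$ and $s=\sin\theta$, O(2) symmetry gives $\langle\phi_u\phi_v\bar\phi_x\bar\phi_y\rangle=4\langle c_uc_xs_vs_y\rangle+4\langle c_uc_ys_vs_x\rangle$. The form (ii) then follows from the inequality $\langle ccss\rangle\le\langle cc\rangle\langle ss\rangle$.

[14] A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977); for the XY model see also D. van Engelenburg and M. Lis, arXiv:2110.09465.

[15] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980).

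[16] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021). The selection of scales on which $g$ falls slowly, used in Eq. (13), is also taken from this work.

[18] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[19] X. Li, W. Mei, and A. Xia, arXiv:2612.27027.

[20] B. D. Josephson, Phys. Lett. **21**, 608 (1966).

[21] M. P. A. Fisher, G. Grinstein, and S. M. Girvin, Phys. Rev. Lett. **64**, 587 (1990).

[22] K. Chen, L. Liu, Y. Deng, L. Pollet, and N. Prokof'ev, Phys. Rev. Lett. **112**, 030402 (2014).
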